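\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\mcL}{\mathcal L}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcP}{\mathcal P}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Lie}{\operatorname{Lie}}
\renewcommand{\phi}{\varphi}

\title{On Lie Algebras Generated by Many Extremal Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sandwich algebra of a finite graph is the largest Lie algebra generated by extremal elements that correspond to the vertices and commute along the nonedges. We describe this algebra for every graph and every field of characteristic not $2$: each weight space is dual to an explicit space of symmetric polynomials vanishing along diagonals, and the Lie bracket is dual to taking a coefficient.

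We deduce a gap theorem. For a connected graph on $n\geq 10$ vertices the dimension is at most $2n^2-n$ for seven graphs, and exponentially large for all others. In particular, from $10$ vertices on, the Draisma--in 't panhuis construction yields complex simple Lie algebras only for graphs already in the literature. The number $10$ is sharp.

We also show that a Lie algebra generated by $n$ sandwich elements can have nilpotency class $\lfloor n^2/4\rfloor+1$ or more, and dimension at least $2^{\frac23 n^{3/2}-O(n)}$. No computer calculations are used.
\end{abstract}

\section{Introduction}
All Lie algebras in this paper are defined over a field $K$ whose characteristic is not $2$. A non-zero element $x$ of a Lie algebra $L$ is \emph{extremal} if $[x,[x,L]]\subseteq Kx$. An element $x$ with $[x,[x,L]]=0$ is a \emph{sandwich}.

By a theorem of Zel'manov and Kostrikin \cite{ZK90}, the universal Lie algebra $\mcL_n$ on $n$ sandwich generators is finite-dimensional. Cohen, Steinbach, Ushirobira, and Wales \cite{CSUW01} showed that $\dim\mcL_n$ is also the largest dimension of a Lie algebra generated by $n$ extremal elements. For $n\leq 5$ and in characteristic $0$ the values are $1,3,8,28,537$. The only lower bounds for general $n$ that we know of come from the multilinear part of $\mcL_n$, which is free: the dimension is at least $(n-1)!$ and the class is at least $n$.

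If one prescribes by a graph which generators commute, the role of $\mcL_n$ passes to the sandwich algebra of that graph. Draisma and in 't panhuis \cite{DP08} determined it for the simply laced Dynkin diagrams of finite and affine type, and obtained the simply laced Chevalley algebras by deforming it. In 't panhuis, Postma, and Roozemond \cite{iPR09} found four series of graphs that lead in the same way to the classical Lie algebras. Roozemond \cite{Roo11} treated all graphs on at most $5$ vertices by computer. He found that $\dim\mcL_5=538$ in characteristic $3$, and reports that $\dim\mcL_6>140000$.

These results concern very sparse or very small graphs. Here we consider arbitrary graphs and ask what the sandwich algebra is, how large it can be, and whether further series of graphs give simple Lie algebras.

\section{Preliminaries and main results}
Let $\Gamma$ be a finite graph without loops or multiple edges, with vertex set $\Pi$ of size $n$ and adjacency relation $\sim$. As in \cite{DP08}, let $\mcF$ be the Lie algebra with generators $\Pi$ and relations $[x,y]=0$ for $x\not\sim y$. For $f=(f_x)_{x\in\Pi}\in(\mcF^*)^\Pi$, let $\mcL(f)$ be the quotient of $\mcF$ by the relations
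\[
[x,[x,m]]=f_x(m)x\qquad(x\in\Pi,\ m\in\mcF).
\]
The \emph{sandwich algebra} of $\Gamma$ is $\mcL_\Gamma=\mcL(0)$; for the complete graph it is $\mcL_n$. One always has $\dim\mcL(f)\leq\dim\mcL_\Gamma$, and the $f$ for which equality holds form an affine variety $X$ \cite[Theorem 1]{DP08}.

The sandwich algebra is graded by $\mathbb N^\Pi$, the generator $x$ having the standard basis vector $\alpha_x$ as its weight. We order weights coordinatewise, and put
\[
q(\lambda)=\sum_{x\in\Pi}\lambda_x^2-\sum_{\{x,y\}:\,x\sim y}\lambda_x\lambda_y .
\]
Given a weight $\lambda\neq0$, take a finite set $A$ coloured by $\Pi$, with $\lambda_x$ elements of colour $x$, and a variable $z_a$ for each $a\in A$. For $S\subseteq A$, let $\mu(S)\leq\lambda$ count the elements of $S$ of each colour, and let $I_S$ be the ideal generated by the $z_a-z_b$ with $a,b\in S$. We define $\mcP_\lambda$ to be the space of all $P\in K[z_a\mid a\in A]$ such that
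\begin{enumerate}
\item[(P1)] $P$ is symmetric in the variables of each colour,
\item[(P2)] $P$ is homogeneous of degree $1-q(\lambda)$, and
\item[(P3)] $P\in I_S^{\,1-q(\mu(S))}$ for every nonempty $S\subseteq A$ with $q(\mu(S))\leq0$.
\end{enumerate}

Our first result describes the sandwich algebra, including its multiplication.

\begin{theorem}\label{thm_formula}
For every graph $\Gamma$ and every weight $\lambda\neq0$ there is an isomorphism
\[
(\mcL_\Gamma)_\lambda^*\cong\mcP_\lambda .
\]
Under these isomorphisms, the transpose of $\ad x:(\mcL_\Gamma)_\lambda\to(\mcL_\Gamma)_{\lambda+\alpha_x}$ is, up to sign, the map that takes the coefficient of $z^{\,q(\lambda)-q(\lambda+\alpha_x)}$, where $z$ is the additional variable of colour $x$.
\end{theorem}

\begin{example}
Let $\Gamma$ be the triangle and $\delta=(1,1,1)$. The form $q$ is positive semidefinite with radical $\mathbb Z\delta$. If $q(\lambda)=1$, then $P$ is constant, and (P3) allows $P\neq0$ exactly when $\lambda\not\geq\delta$. There are six such weights. If $\lambda=k\delta$, then $P$ is a linear form that vanishes whenever three variables of different colours coincide. This forces $P=0$ for $k\geq2$, and leaves a plane for $k=1$. Hence $\dim\mcL_3=8$.
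\end{example}

We call a graph \emph{classical} if it is a cycle, or if it arises from a path by joining two new vertices to neither, one, or both of its ends. The two new vertices at an end may or may not be adjacent. For $n\geq 8$ there are seven classical graphs on $n$ vertices. They are the Dynkin diagrams $\mathrm A_n$ and $\mathrm D_n$, the affine diagrams $\mathrm A_{n-1}^{(1)}$ and $\mathrm D_{n-1}^{(1)}$, and the three graphs of \cite{iPR09} that contain a triangle.

\begin{theorem}\label{thm_gap}
Let $\Gamma$ be a connected graph on $n\geq10$ vertices. If $\Gamma$ is classical, then $\dim\mcL_\Gamma\leq2n^2-n$. Otherwise
\[
\dim\mcL_\Gamma>\max\{248,\ 2n^2-n,\ 2^{n/3}\}.
\]
\end{theorem}

The first assertion is contained in \cite{DP08,iPR09}. The second gives a converse to the constructions of those papers.

\begin{corollary}\label{cor_simple}
Let $K$ be algebraically closed of characteristic $0$, and let $\Gamma$ be a connected graph on at least $10$ vertices. If $\mcL(f)$ is simple for some $f\in X$, then $\Gamma$ is classical.
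\end{corollary}

The corollary fails for $9$ vertices, since $\mathrm E_8^{(1)}$ yields the Lie algebra of type $\mathrm E_8$ \cite{DP08}. In the other direction, simple Lie algebras are obtained in \cite{DP08,iPR09} from all classical graphs other than $\mathrm D_n$ and the paths with $n$ odd.

Our last result concerns complete graphs.

\begin{theorem}\label{thm_growth}
For $n\geq2$ the nilpotency class of $\mcL_n$ is at least $\lfloor n^2/4\rfloor+1$, and
\[
\log_2\dim\mcL_n\ \geq\ \sum_{h\geq3}\max\{0,\,n+2-h^2\}\ =\ \tfrac23n^{3/2}-O(n).
\]
\end{theorem}

Thus the Zel'manov--Kostrikin theorem admits no linear bound on the class, and no fixed power of $n!$ bounds the dimension of a Lie algebra generated by $n$ extremal elements.

\subsection*{The remainder of this paper}
Section \ref{sec_props} recalls the identities that we need. In Section \ref{sec_rational} we encode Lie monomials by rational functions, and in Section \ref{sec_weights} we translate the defining relations of $\mcL_\Gamma$ into this language. Sections \ref{sec_gap} and \ref{sec_growth} contain the lower bounds for nonclassical graphs and for complete graphs. In Section \ref{sec_conclusion} we assemble the proofs and state what remains open.

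\section{Some properties of sandwich elements}\label{sec_props}
The following facts are standard.

\begin{lemma}\label{lem_sandwich}
Let $x$ be a sandwich in a Lie algebra $L$, and let $y\in L$. Then $\ad x\,\ad y\,\ad x=0$ and $\ad x\,\ad[x,y]=0$. If $y$ is a sandwich, then so is $[x,y]$.
\end{lemma}
\begin{proof}
As $(\ad x)^2=0$, we have $0=\ad[x,[x,y]]=-2\ad x\,\ad y\,\ad x$. The other assertions follow on expanding $\ad[x,y]=\ad x\,\ad y-\ad y\,\ad x$.
\end{proof}

We abbreviate $[x_1,[x_2,\ldots,[x_{l-1},x_l]]]$ to $[x_1,\ldots,x_l]$. We shall also use the finite type $\mathrm A$ case of \cite{DP08}: the sandwich algebra of a path $y_1,\ldots,y_{r-1}$ is the Lie algebra of strictly lower triangular matrices with indices $0,\ldots,r-1$, where $y_i$ is the matrix unit $E_{i,i-1}$.

\section{Lie monomials and rational functions}\label{sec_rational}
The duality between free Lie algebras and logarithmic forms on configuration spaces is well known; see Schechtman and Varchenko \cite{SV91}. In Lemmas \ref{lem_omega}--\ref{lem_free} we give an elementary version that is valid over $K$. The point of this section is Lemma \ref{lem_diagonal}, which expresses the sandwich property as vanishing along a diagonal. It was suggested by the description, due to Feigin and Stoyanovsky \cite{FS93}, of level one modules of affine Lie algebras by symmetric functions.

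Let $A$ be a set with $N\geq1$ elements. For $S\subseteq A$ with $|S|\geq2$, write $\ord_S$ for the $I_S$-adic valuation of $K(z_a\mid a\in A)$. Let $\Omega(A)$ be the space of rational functions $F$ that are homogeneous of degree $1-N$, have a product of differences $z_a-z_b$ as denominator, and satisfy
\begin{equation}\label{eq_log}
\ord_SF\geq1-|S|\qquad\text{for all $S\subseteq A$ with $|S|\geq2$.}
\end{equation}
Such an $F$ has at most simple poles, so for $a\neq b$ we may put
\[
\res_{ab}F=\big((z_a-z_b)F\big)\big|_{z_a=z_b}.
\]

\begin{lemma}\label{lem_omega}
Let $N\geq2$, $F\in\Omega(A)$, and $a\in A$. Then $\res_{ab}F\in\Omega(A\setminus\{a\})$ for all $b\neq a$, and
\[
F=\sum_{b\neq a}\frac{\res_{ab}F}{z_a-z_b}.
\]
Consequently $\dim\Omega(A)\leq(N-1)!$.
\end{lemma}
\begin{proof}
Let $S\subseteq A\setminus\{a\}$ with $|S|\geq 2$. Put $S'=S\cup\{a\}$ if $b\in S$, and $S'=S$ otherwise. In both cases $\ord_{S'}((z_a-z_b)F)\geq1-|S|$. The substitution $z_a=z_b$ maps $I_{S'}$ into $I_S$. It also maps each difference other than $\pm(z_a-z_b)$ to a difference that lies in $I_S$ exactly when the original one lies in $I_{S'}$. So the order of the numerator does not drop and that of the denominator is unchanged. Hence $\ord_S\res_{ab}F\geq1-|S|$, which gives the first assertion.

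Write $F=G/\Delta$, where $\Delta$ is the product of all $\binom N2$ differences. Then $G$ is a homogeneous polynomial of degree $\binom{N-1}2$. By (\ref{eq_log}) for $S=A\setminus\{a\}$, each of its monomials has degree at least $\binom{N-2}2$ in the variables other than $z_a$; for $N=2$ this is trivially true. So $G$ has degree at most $N-2$ in $z_a$, whereas $\Delta$ has degree $N-1$. The displayed formula is therefore the partial fraction expansion in $z_a$. The bound on the dimension follows by induction.
\end{proof}

Now let $m=(m_a)_{a\in A}$ be a family of elements of a Lie algebra $L$. Choose $a_1\in A$ and set
\[
\Phi(m)=\sum\frac{[m_{a_N},\ldots,m_{a_2},m_{a_1}]}{(z_{a_N}-z_{a_{N-1}})\cdots(z_{a_2}-z_{a_1})},
\]
summing over all orderings $a_2,\ldots,a_N$ of the other elements of $A$. In each denominator at most $|S|-1$ factors lie in $I_S$, so $\Phi(m)\in L\otimes\Omega(A)$. Let $m^{ab}$ be the family obtained from $m$ by deleting $m_a$ and replacing $m_b$ by $[m_a,m_b]$.

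\begin{lemma}\label{lem_phi}
The function $\Phi(m)$ does not depend on the choice of $a_1$. For $N\geq2$ we have $\res_{ab}\Phi(m)=\Phi(m^{ab})$, and for every $a\in A$
\begin{equation}\label{eq_rec}
\Phi(m)=\sum_{b\neq a}\frac{\Phi(m^{ab})}{z_a-z_b}.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $N$. If $b=a_1$, only the orderings with $a_2=a$ contribute to $\res_{ab}$, and they give $\Phi(m^{ab})$. The case $a=a_1$ follows by antisymmetry. Otherwise the contributing orderings are those in which $a$ and $b$ are neighbours. They come in pairs whose denominators have opposite residues, and each pair produces the operator $\ad m_a\ad m_b-\ad m_b\ad m_a=\ad[m_a,m_b]$. This proves the residue formula. Lemma \ref{lem_omega} now gives (\ref{eq_rec}), whose right-hand side does not depend on $a_1$.
\end{proof}

In particular, the value of any bracketing of the $m_a$ is an iterated residue of $\Phi(m)$. The residues may be taken in any order that forms inner brackets before the brackets containing them.

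\begin{lemma}\label{lem_free}
Let $L$ be the free Lie algebra on $\Pi$, let $A$ be a coloured set of weight $\lambda$, and let $m_a\in\Pi$ be the colour of $a$. Then $\phi\mapsto F_\phi:=\phi(\Phi(m))$ is an isomorphism from $L_\lambda^*$ onto the space of functions in $\Omega(A)$ that are symmetric in the variables of each colour.
\end{lemma}
\begin{proof}
First let all colours be different, so that $L_\lambda$ is the multilinear part $\Lie(A)$ of the free Lie algebra on $A$. The map is injective, since the values of $\phi$ are iterated residues of $F_\phi$. It is bijective by Lemma \ref{lem_omega}, since $\dim\Lie(A)=(N-1)!$ \cite{Reu93}. By Lemma \ref{lem_phi} it commutes with permutations of $A$.

In general, let $H$ be the group of colour-preserving permutations of $A$. Because the characteristic is not $2$, Lie algebras are defined by multilinear identities. So every defining relation between bracketings of weight $\lambda$ lifts to a multilinear one, and $L_\lambda$ is the space of $H$-coinvariants of $\Lie(A)$. Its dual is $(\Lie(A)^*)^H\cong\Omega(A)^H$.
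\end{proof}

\begin{lemma}\label{lem_diagonal}
Let $L$ be any Lie algebra, and suppose that $m_a=m_b$ is a sandwich for some $a\neq b$. Then $\Phi(m)$ vanishes along $z_a=z_b$.
\end{lemma}
\begin{proof}
Let $T$ be the space of tensors $t=\sum u_i\otimes v_i\in L\otimes L$ with
\[
\sum[u_i,v_i]=0\qquad\text{and}\qquad\sum\ad v_i\,\ad u_i=0.
\]
As the common kernel of two $L$-module homomorphisms, $T$ is a submodule. It contains $m_a\otimes m_b$. For $t\in T$ and $y_1,\ldots,y_r\in L$ put
\[
\Phi(t;y_1,\ldots,y_r)=\sum\Phi(u_i,v_i,y_1,\ldots,y_r),
\]
with variables $z,z',w_1,\ldots,w_r$. Its residue along $z=z'$ is zero, so it can be restricted to $z=z'$. We show by induction on $r$ that the restriction is zero for all $t\in T$. For $r=0$ the function itself is zero.

For $r\geq1$ we expand in $w_1$ by (\ref{eq_rec}) and use
\[
\frac1{w_1-z}=\frac1{w_1-z'}+\frac{z-z'}{(w_1-z)(w_1-z')}.
\]
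This gives
\begin{align*}
\Phi(t;y_1,\ldots,y_r)={}&\frac{\Phi(y_1\cdot t;y_2,\ldots,y_r)}{w_1-z'}+\sum_{j\geq2}\frac{\Phi(t;y_2,\ldots,[y_1,y_j],\ldots,y_r)}{w_1-w_j}\\
&+\frac{z-z'}{(w_1-z)(w_1-z')}\sum\Phi([y_1,u_i],v_i,y_2,\ldots,y_r).
\end{align*}
The terms on the first line vanish at $z=z'$ by induction. By the residue formula, the last term restricts to
\[
(w_1-z)^{-2}\,\Phi\Big(\sum[[y_1,u_i],v_i],\,y_2,\ldots,y_r\Big).
\]
This is zero, because $\sum[[y_1,u_i],v_i]=\sum\ad v_i\,\ad u_i\,(y_1)=0$.
\end{proof}

\section{The weight spaces}\label{sec_weights}
We keep the notation of Lemma \ref{lem_free}.

\begin{lemma}\label{lem_relations}
A functional $\phi\in L_\lambda^*$ factors through $(\mcL_\Gamma)_\lambda$ if and only if
\begin{enumerate}
\item[(i)] $F_\phi$ has no pole along $z_a=z_b$ when $a$ and $b$ have different nonadjacent colours, and
\item[(ii)] $F_\phi$ vanishes along $z_a=z_b$ when $a\neq b$ have the same colour.
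\end{enumerate}
\end{lemma}
\begin{proof}
If $\phi$ factors, we may compute $\Phi(m)$ in $\mcL_\Gamma$. Then (i) follows from Lemma \ref{lem_phi} and (ii) from Lemma \ref{lem_diagonal}.

Conversely, assume (i) and (ii). The kernel of $L_\lambda\to(\mcL_\Gamma)_\lambda$ is spanned by bracketings of two kinds: those containing $[x,y]$ with $x,y$ different and nonadjacent, and those containing $[x,[x,u]]$ with $x\in\Pi$ and $u$ a monomial. We evaluate $\phi$ on them by iterated residues. For the first kind we form $[x,y]$ first, and obtain $0$ by (i).

For the second kind, let $z_a,z_b$ belong to the two displayed letters $x$. We first form $u$, and call its variable $w$. These residues involve neither $z_a$ nor $z_b$, so the resulting function $F'$ still vanishes along $z_a=z_b$. By Lemma \ref{lem_omega} its poles are simple. Hence $(z_a-w)(z_b-w)F'$ can be restricted to $z_a=z_b=w$, and the restriction is zero. But this restriction is the result of the two residues that form $[x,[x,u]]$.
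\end{proof}

Order $A$ so that each colour class is an interval, and put
\[
Q_\lambda=\prod_{a<b}(z_a-z_b)^{c_{ab}},
\]
where $c_{ab}$ is $2$ for equal colours, $-1$ for adjacent colours, and $0$ otherwise.

\begin{lemma}\label{lem_iso}
The map $\phi\mapsto F_\phi/Q_\lambda$ is an isomorphism $(\mcL_\Gamma)_\lambda^*\to\mcP_\lambda$, and it has the property stated in Theorem \ref{thm_formula}.
\end{lemma}
\begin{proof}
If $F$ is symmetric in $z_a,z_b$ and vanishes along $z_a=z_b$, then $F/(z_a-z_b)$ is antisymmetric and so vanishes there as well. Thus, for a colour-symmetric $F\in\Omega(A)$, conditions (i) and (ii) say exactly that $P=F/Q_\lambda$ is a polynomial. The function $Q_\lambda$ is colour-symmetric of degree $q(\lambda)-N$. For $\mu=\mu(S)$ we have
\[
\ord_SQ_\lambda=\sum_x\mu_x(\mu_x-1)-\sum_{\{x,y\}:\,x\sim y}\mu_x\mu_y=q(\mu)-|S|.
\]
So, for a polynomial $P$, the function $PQ_\lambda$ is a colour-symmetric element of $\Omega(A)$ if and only if (P1)--(P3) hold. Lemmas \ref{lem_free} and \ref{lem_relations} now give the isomorphism.

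Let $\phi$ have weight $\lambda+\alpha_x$. By (\ref{eq_rec}), and because $\ad x$ is a derivation, the value of $zF_\phi$ at $z=\infty$ is $F_{\phi\circ\ad x}$. With $d=q(\lambda)-q(\lambda+\alpha_x)$ we have
\[
Q_{\lambda+\alpha_x}=\pm Q_\lambda\,z^{-1-d}\,(1+O(z^{-1})).
\]
So if $P$ corresponds to $\phi$, then $\phi\circ\ad x$ corresponds to the value of $\pm z^{-d}P$ at $z=\infty$. This is the coefficient of $z^d$ in $\pm P$.
\end{proof}

Constant and linear polynomials give the following.

\begin{corollary}\label{cor_low}
If $q(\lambda)=1$, then $(\mcL_\Gamma)_\lambda$ is one-dimensional when $q(\mu)\geq1$ for all $0\neq\mu\leq\lambda$, and zero otherwise.

If $q(\lambda)=0$ and $q(\mu)\geq0$ for all $\mu\leq\lambda$, then $(\mcL_\Gamma)_\lambda^*$ is the space of vectors $(c_x)$, indexed by the support of $\lambda$, with the following property. For each $0\neq\mu\leq\lambda$ with $q(\mu)=0$, one has $\sum c_x\mu_x=0$, and $c_x=0$ whenever $\mu_x<\lambda_x$.
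\end{corollary}

\begin{example}
The dependence on the characteristic, found for $\mcL_5$ in \cite{Roo11}, also occurs for trees. Let $\Gamma=\mathrm E_{10}$ consist of a path $1,\ldots,9$ and a vertex $s$ adjacent to $3$. For a weight $\mu$ put $\mu_0=\mu_{10}=0$, and define $m_i=\mu_{i-1}-\mu_i+\mu_s$ for $1\leq i\leq3$ and $m_i=\mu_{i-1}-\mu_i$ for $4\leq i\leq10$. Then
\[
2q(\mu)=\sum m_i^2-\mu_s^2\ \geq\ \sum m_i-\mu_s^2=\mu_s(3-\mu_s).
\]
Take $\lambda=(3,5,7,6,5,4,3,2,1;3)$, so that $q(\lambda)=0$. Every non-zero $\mu\leq\lambda$ has $q(\mu)\geq0$, with equality only if $\mu_s=3$. Equality holds for $\mu=(2,4,6,5,4,3,2,1,0;3)$. The conditions of Corollary \ref{cor_low} therefore read $c_1=\dots=c_9=0$ and $3c_s=0$. So $\lambda$ is a weight of $\mcL_\Gamma$ exactly in characteristic $3$.
\end{example}

The next lemma supplies many weights at once. We use the standard fact that a minuscule weight has minimal length in its coset modulo the root lattice.

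\begin{lemma}\label{lem_minuscule}
Let $u\in\Pi$, and let $\Delta$ be an induced subgraph of $\Gamma-u$ whose components are simply laced Dynkin diagrams of finite type. Suppose that $u$ has exactly one neighbour in each component, and that these neighbours are minuscule nodes. Let $\omega$ be the sum of their fundamental weights. Then $\alpha_u+\nu$ is a weight of $\mcL_\Gamma$ whenever $\omega-\nu$ lies in the orbit of $\omega$ under the Weyl group of $\Delta$.
\end{lemma}
\begin{proof}
For every $\nu'$ in the root lattice of $\Delta$ we have
\[
q(\alpha_u+\nu')=1+\tfrac12\big(|\omega-\nu'|^2-|\omega|^2\big)\geq1,
\]
with equality for $\nu'=\nu$. Also $q(\nu')\geq1$ if $\nu'\neq0$. Since $\nu\geq0$, Corollary \ref{cor_low} applies.
\end{proof}

\section{Nonclassical graphs}\label{sec_gap}
For $2\leq r\leq s\leq t$, let $T(r,s,t)$ be the tree with a centre $x_0$ and three legs of $r-1$, $s-1$, and $t-1$ vertices. Let $d(r,s,t)$ be the dimension of the ideal generated by $x_0$ in its sandwich algebra. This ideal is the sum of the weight spaces with $\lambda_{x_0}>0$.

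\subsection{Reduction to trees with three legs}

\begin{lemma}\label{lem_graph}
A connected nonclassical graph $\Gamma$ on $n\geq8$ vertices has a spanning tree $T$ and a vertex $x_0$ with the following property: the components of $T-x_0$ can be collected into three nonempty classes, two of which contain at least two vertices.
\end{lemma}
\begin{proof}
Every subtree extends to a spanning tree. So the conclusion holds if $\Gamma$ has a subgraph $\mathrm E_6=T(2,3,3)$, not necessarily induced. As $n\geq 8$, it also holds if $\Gamma$ has a vertex of degree at least $4$. We assume that neither occurs and show that $\Gamma$ is classical. This is clear if all degrees are at most $2$.

Otherwise, take a spanning tree $T$ with a vertex of degree $3$. Each such vertex is adjacent to two leaves of $T$. Hence $T$ is a path $p_0,\ldots,p_l$ with two leaves $a,b$ at $p_0$, and possibly two leaves at $p_l$. Since $n\geq8$, we have $l\geq3$, and $p_3$ has a neighbour $p'\neq p_2$ in $T$.

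An edge from $a$ to a vertex $v\notin\{b,p_0\}$ would give a subgraph $\mathrm E_6$:
\[
\begin{array}{l|c|l}
&\text{centre}&\text{legs}\\\hline
v=p_1&p_1&(a),\ (p_0,b),\ (p_2,p_3)\\
v=p_2&p_2&(a),\ (p_1,p_0),\ (p_3,p')\\
\text{otherwise}&p_0&(b),\ (a,v),\ (p_1,p_2).
\end{array}
\]
The same applies to $b$, and by symmetry to any leaves at $p_l$.

Finally, consider an edge $p_ip_j$ with $j\geq i+2$. Here $i\geq1$, since degrees are at most $3$. So $p_i$ has a leg of length $2$ through $p_{i-1}$. To avoid $\mathrm E_6$ we need $j=i+2$, and $p_j$ must be a leaf of $T$. The edge then closes a triangle at the end of the path. Hence $\Gamma$ is classical.
\end{proof}

\begin{lemma}\label{lem_straighten}
If the three classes in Lemma \ref{lem_graph} contain $r-1$, $s-1$, and $t-1$ vertices, then $\dim\mcL_\Gamma\geq d(r,s,t)$.
\end{lemma}
\begin{proof}
Root $T$ at $x_0$. Number the vertices of the first class $x_1,\ldots,x_{r-1}$ in such a way that the parent of $x_i$ is $x_{\pi(i)}$ with $0\leq\pi(i)<i$. Let $M$ be the sandwich algebra of $T(r,s,t)$, and let $y_1,\ldots,y_{r-1}$ be its first leg, starting next to the centre. The elements $E_{ij}=[y_i,\ldots,y_{j+1}]$, for $0\leq j<i<r$, satisfy the commutation relations of matrix units. They are sandwiches by Lemma \ref{lem_sandwich}. Define $E'_{ij}$ and $E''_{ij}$ likewise for the other legs.

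Send $x_0$ to $x_0$ and $x_i$ to $E_{i,\pi(i)}$, and treat the other two classes in the same way. Vertices that are nonadjacent in $T$ then have commuting images. Indeed, different legs commute; $E_{ij}$ commutes with $x_0$ for $j\geq1$; and $E_{i,\pi(i)}$ commutes with $E_{j,\pi(j)}$ unless $j=\pi(i)$ or $i=\pi(j)$. So we obtain a homomorphism $\mcL_\Gamma\to M$. We show that its image contains the ideal generated by $x_0$.

Put $w_{ijk}=[E_{i0},E'_{j0},E''_{k0},x_0]$, where a factor is omitted if its first index is $0$. The commutation relations give
\[
[E_{il},w_{hjk}]=\delta_{lh}\,w_{ijk}\qquad\text{if $l\geq1$ or $h=0$.}
\]
Moreover $[y_1,w_{hjk}]=0$ for $h\geq1$ by Lemma \ref{lem_sandwich}, because $E_{h0}$ equals $y_1$ or lies in $[y_1,M]$. Similar formulas hold for the other legs. So the span of the $w_{ijk}$ contains $x_0$ and is stable under all other generators of $M$. The subalgebra that it generates is therefore the ideal generated by $x_0$. Since $[E_{i,\pi(i)},w_{\pi(i)jk}]=w_{ijk}$, and similarly for the other indices, all $w_{ijk}$ lie in the image by induction.
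\end{proof}

\subsection{Counting weights}

\begin{lemma}\label{lem_count}
Let $2\leq r\leq s\leq t$ with $s\geq3$ and $n=r+s+t-2\geq10$. Then
\[
d(r,s,t)>\max\{248,\ 2n^2-n,\ 2^{n/3}\}.
\]
\end{lemma}
\begin{proof}
Write $d=d(r,s,t)$ and $h=r+s-4\geq1$. We apply Lemma \ref{lem_minuscule} in two ways.

First let $u$ be the second vertex of the second leg. Let $\Delta$ be obtained by deleting $u$ and all but the first vertex of the first leg. Then $\Delta=\mathrm D_{t+2}\sqcup\mathrm A_{s-3}$, and $u$ is attached to a half-spin node and, if $s>3$, to an end node. The orbit of $\omega$ has $2^{t+1}(s-2)$ elements, of which $2(s-2)$ give weights with $\lambda_{x_0}=0$. If $r\geq3$ we may interchange the first two legs. This gives different weights, as their coefficient at $u$ is $0$. Hence
\begin{equation}\label{eq_spin}
d\geq h\,(2^{t+1}-2).
\end{equation}

Next let $u$ be the first vertex of the first leg, and let $\Delta=\mathrm A_{s+t-1}\sqcup\mathrm A_{r-2}$ be its complement. The orbit of $\omega$ consists of the weights of $\bigwedge^sK^{s+t}\otimes K^{r-1}$. Exactly $(r-1)\binom sk\binom tk$ of the resulting weights have $\lambda_{x_0}=k$, and these have coefficient at least $k-1$ at the other two neighbours of $x_0$. Summing over $k\geq1$ gives
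\begin{equation}\label{eq_wedge}
d\geq(r-1)\Big(\tbinom{s+t}s-1\Big).
\end{equation}

We have $n=h+t+2\leq3t-2$. So $t\geq4$, and (\ref{eq_spin}) gives $d\geq2^t>2^{n/3}$. It remains to prove $d>\max\{248,2n^2-n\}$.
\begin{itemize}
\item Let $t\geq7$. Then $d\geq254$. If $h=1$, then $2n^2=2(t+3)^2<2^{t+1}-2$. If $h\geq2$, then $2n\leq h(t+4)$, so $2n^2\leq h(t+4)(3t-2)<h(2^{t+1}-2)$.
\item Let $t=6$. Then $h\geq2$, $n\leq16$, and $d\geq126h$. For $h\leq3$ the required bound is $248<252$. For $h\geq4$ it is at most $496<504$.
\item Let $t=5$. If $n=10$, then $(r,s)$ is $(2,5)$ or $(3,4)$, and (\ref{eq_wedge}) gives $d\geq250$. If $11\leq n\leq13$, it gives $d\geq375$, whereas $2n^2-n\leq325$.
\item Let $t=4$. Then $r=s=4$ and $n=10$. The count (\ref{eq_wedge}) provides $207$ weights, of which $51$ have $k\geq3$. Distinguishing another leg gives $51$ new weights with $k\geq3$, since these have coefficient at least $2$ at $u$. So $d\geq258$.\qedhere
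\end{itemize}
\end{proof}

\section{Complete graphs}\label{sec_growth}
Fix $n\geq2$, and put $k=\lfloor n/2\rfloor$ and $c_t=\min\{t,n-1-t\}$. By a \emph{flow} we mean a family of nonnegative integers $m_{ij}$, for $1\leq i<j\leq n-1$, such that
\[
\sum_{i\leq t<j}m_{ij}=c_t\qquad(1\leq t\leq n-2).
\]

\begin{lemma}\label{lem_flows}
The dimension of $\mcL_n$ is at least the number of flows, and its class is at least $k(n-k)+1$.
\end{lemma}
\begin{proof}
Let $R=K[a_{ij}\mid1\leq i<j\leq n-1]$, and let $U$ be the free $R$-module with ordered basis $s_1,\ldots,s_k,e_1,\ldots,e_{n-1}$. For $1\leq j\leq n-1$ define a linear form $\psi_j$ on $U$ by
\[
\psi_j(s_i)=\delta_{ij},\qquad\psi_j(e_i)=a_{ij}\ \ (i<j),\qquad\psi_j(e_i)=0\ \ (i\geq j).
\]
Let $\mathfrak n$ consist of the endomorphisms of $U$ that map each basis vector into the span of the later ones. It contains the maps $x_j=e_j\otimes\psi_j$. We regard $M=\mathfrak n\ltimes\bigwedge_R^kU$ as a Lie algebra over $K$, with the second factor abelian.

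In $\operatorname{End}_R(U)$ we have $x_j^2=0$ and $x_j\mathfrak nx_j=0$, so $x_j$ is a sandwich in $\mathfrak n$. On $\bigwedge^kU$ it acts by contraction with $\psi_j$ followed by multiplication with $e_j$. This operator has square zero, because $\psi_j(e_j)=0$. Hence $x_j$ is a sandwich in $M$. So is $v=s_1\wedge\dots\wedge s_k$, which lies in an abelian ideal. The subalgebra generated by $x_1,\ldots,x_{n-1},v$ is therefore a quotient of $\mcL_n$.

For a \emph{path} $\gamma=(j_1<\dots<j_l)$, induction on $l$ gives
\[
x_\gamma:=[x_{j_l},\ldots,x_{j_1}]=a_\gamma\,e_{j_l}\otimes\psi_{j_1},\qquad a_\gamma=a_{j_1j_2}\cdots a_{j_{l-1}j_l}.
\]
Suppose that $\gamma_1,\ldots,\gamma_k$ start at $1,\ldots,k$ and end, in some order, at $n-k,\ldots,n-1$. Since $\psi_i(e_j)=0$ for $i\leq k\leq n-k\leq j$, we obtain
\begin{equation}\label{eq_paths}
[x_{\gamma_1},\ldots,x_{\gamma_k},v]=\pm\,a_{\gamma_1}\cdots a_{\gamma_k}\;e_{n-k}\wedge\dots\wedge e_{n-1}.
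\end{equation}
For $\gamma_i=(i,i+1,\ldots,i+n-k-1)$ this is a non-zero bracket of $k(n-k)+1$ generators.

Now view a flow as an acyclic directed multigraph with $m_{ij}$ arrows from $i$ to $j$. The outdegree minus the indegree at $t$ is $c_t-c_{t-1}$. This equals $1$ for $t<n/2$, equals $0$ for $t=n/2$, and equals $-1$ for $t>n/2$. So the arrows can be partitioned into paths that join the vertices below $n/2$ bijectively to those above $n/2$. If $n$ is even we add the one-point path $(k)$. Then the coefficient in (\ref{eq_paths}) is $\pm\prod a_{ij}^{m_{ij}}$. Different flows give different monomials, and hence elements that are linearly independent over $K$.
\end{proof}

The number of flows is a value of the Kostant partition function of type $\mathrm A$. The growth of such values has been studied in combinatorics, for instance in \cite{LM24}. We need only the following elementary estimate, for which we claim no novelty.

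\begin{lemma}\label{lem_kostant}
There are at least $2^e$ flows, where $e=\sum_{h\geq3}\max\{0,n+2-h^2\}$.
\end{lemma}
\begin{proof}
Call a pair $(i,i+l)$ \emph{admissible} if $l\geq2$ and $\binom{l+1}2\leq c_t$ for all $t$ with $i\leq t<i+l$. This means that $\binom{l+1}2\leq i\leq n-l-\binom{l+1}2$. So there are $\max\{0,n+2-(l+1)^2\}$ admissible pairs of length $l$, and $e$ in all.

Fix $t$, and let $w$ be maximal with $\binom{w+1}2\leq c_t$. An admissible pair with $i\leq t<i+l$ has $l\leq w$, and for each $l$ there are at most $l$ such pairs. Their total number is thus at most $c_t$. We may therefore choose $m_{ij}\in\{0,1\}$ freely on the admissible pairs, put $m_{ij}=0$ on all other pairs with $j-i\geq2$, and solve for the $m_{t,t+1}\geq0$.
\end{proof}

\section{Conclusion}\label{sec_conclusion}

\begin{proof}[Proof of Theorems \ref{thm_formula}, \ref{thm_gap}, and \ref{thm_growth}]
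Theorem \ref{thm_formula} is Lemma \ref{lem_iso}. Theorem \ref{thm_growth} follows from Lemmas \ref{lem_flows} and \ref{lem_kostant}, since $k(n-k)=\lfloor n^2/4\rfloor$.

The lower bound in Theorem \ref{thm_gap} follows from Lemmas \ref{lem_graph}, \ref{lem_straighten}, and \ref{lem_count}. For the upper bound we may assume that $K$ is algebraically closed. The sandwich algebra of the $n$-cycle has dimension $n^2-1$ \cite{DP08}. Every other classical graph is a spanning subgraph of the one with two triangles, whose sandwich algebra is spanned by $2n^2-n$ monomials \cite[Section 4]{iPR09}. Deleting edges only adds relations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_simple}]
By \cite[Theorem 8.2]{CSUW01}, the simple Lie algebras of types $\mathrm A_l$, $\mathrm B_l$ ($l\geq3$), $\mathrm C_l$ ($l\geq2$), and $\mathrm D_l$ ($l\geq4$) need $l+1$, $l+1$, $2l$, and $l$ extremal generators, respectively. The exceptional ones have dimension at most $248$. So a simple Lie algebra with $n$ extremal generators has dimension at most $\max\{248,2n^2-n\}$. For $f\in X$ we have $\dim\mcL(f)=\dim\mcL_\Gamma$, and Theorem \ref{thm_gap} applies.
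\end{proof}

Two questions are not settled by this paper. First, we have no upper bounds that match Theorem \ref{thm_growth}. In particular, we do not know whether the class of $\mcL_n$ is bounded by a polynomial in $n$. By Theorem \ref{thm_formula}, this asks how large the set $A$ can be if a non-zero polynomial is to satisfy (P1)--(P3).

Second, we have not decided the question of \cite[Section 5.2]{DP08} whether $X$ is always an affine space. Theorem \ref{thm_gap} shows that, for large $n$, every graph outside the seven classical series leads to an algebra of exponential dimension, which limits the reach of multiplication tables. Theorem \ref{thm_formula} gives access to one weight space at a time, and an analogue for $f\neq0$ would be a natural next step.

\begin{thebibliography}{CSUW01}
\bibitem[CSUW01]{CSUW01} A.M. Cohen, A. Steinbach, R. Ushirobira, and D. Wales, \emph{Lie algebras generated by extremal elements}, J. Algebra 236 (2001), 122--154.
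\bibitem[DP08]{DP08} J. Draisma and J. in 't panhuis, \emph{Constructing simply laced Lie algebras from extremal elements}, Algebra Number Theory 2 (2008), 551--572.
\bibitem[FS93]{FS93} B.L. Feigin and A.V. Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.
\bibitem[iPR09]{iPR09} J. in 't panhuis, E. Postma, and D. Roozemond, \emph{Extremal presentations for classical Lie algebras}, J. Algebra 322 (2009), 295--326.
\bibitem[LM24]{LM24} J. Leake and A.H. Morales, \emph{Capacity bounds on integral flows and the Kostant partition function}, preprint, 2024.
\bibitem[Reu93]{Reu93} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.
\bibitem[Roo11]{Roo11} D. Roozemond, \emph{On Lie algebras generated by few extremal elements}, arXiv:1103.1436.
\bibitem[SV91]{SV91} V.V. Schechtman and A.N. Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991), 139--194.
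\bibitem[ZK90]{ZK90} E.I. Zel'manov and A.I. Kostrikin, \emph{A theorem on sandwich algebras}, Trudy Mat. Inst. Steklov. 183 (1990), 106--111.
\end{thebibliography}

\end{document}
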